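# Communicating Arbitrarily Correlated Sources over Linear and Gaussian Interference Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Necessary and sufficient conditions are derived for communicating an *arbitrary* pair of correlated sources over any 2-user linear deterministic interference channel. They consist of eight single-letter inequalities with auxiliaries of bounded size. For the Gaussian interference channel, conditions of the same form are necessary and sufficient to within one bit per real receive dimension, uniformly in the sources and the gains. Some restriction on the channel is unavoidable: over arbitrary interference channels, every single-letter entropy test with transmitter-side auxiliaries misjudges the required bandwidth by an unbounded factor.

## I. Introduction

Correlation between distributed sources has three uses in an interference network. It shortens descriptions, it turns interference into side information, and it lets transmitters coordinate their inputs. The third is the hardest to analyze, because coordination over several letters can beat the standard single-letter (S-L) techniques. In this article we show that coordination is worth nothing on linear channels and at most one bit per real dimension on Gaussian channels. We also determine what the first two uses are worth.

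The scenario is that of Padakandla [1]. Two encoders observe correlated sources $S_1,S_2$ and share an interference channel (IC). Receiver $j$ must reproduce $S_j$ losslessly.

Liu and Chen [3] gave sufficient conditions (LC conditions) in the spirit of Cover, El Gamal and Salehi [4]. They proved necessity for a class of deterministic ICs when the sources consist of a Gács–Körner–Witsenhausen (GKW) common part and independent private parts. Building on Dueck's example [5], Padakandla [1], [2] showed that fixed block-length codes can succeed where the LC conditions fail; see also [6].

For independent messages, the linear IC is solved exactly [7], [8], and the Gaussian IC to within a constant [9], [10]. The latter result extends to a common message [11]. We know of no matching converse for either channel class with arbitrary sources. We prove the following.

1. Theorem 1 characterizes transmissibility exactly, for every finite source pair, every linear deterministic IC and every bandwidth ratio.
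2. Theorem 2 does so to within one bit per real receive dimension for every Gaussian IC, with any number of antennas. Theorem 3 gives the corresponding bounds for finite injective ICs.
3. Theorem 4 shows that on arbitrary ICs no S-L test of the customary form is correct within any constant bandwidth factor, even with unbounded auxiliary alphabets.

Our converse treats the interference created by an encoder as a quantized version of its source. Eight information quantities of these two quantizations constrain any code. The main observation is that one choice of auxiliaries single-letterizes all eight, while preserving the long Markov chain (LMC) needed for achievability.

The conditioning variable in that step is Kaspi's [13], and the genie is that of Telatar and Tse [10]. The closest source coding result is the logarithmic-loss theorem of Courtade and Weissman [12]. Our code is assembled from known parts: Berger–Tung quantization [14], Han–Kobayashi superposition in the form of [15], and joint decoding as in [16]. Related schemes appear in [17], [18]. The contribution is the proof that this combination is optimal.

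Recent uncomputability results for general ICs are surveyed in [24, Sec. 1]. They do not exclude tests with unbounded auxiliary alphabets, which Theorem 4 does. Formulas in the richer logical language of [22], [23] lie outside its scope.

## II. Preliminaries: Notation, problem statement

Logarithms are to base 2 and $h_b$ is the binary entropy. For $j\in\{1,2\}$, the other index is $\bar j$. For $A\subseteq\{1,2\}$ we write $U_A=(U_i:i\in A)$.

The sources are IID with pmf $\mathbb W_{S_1S_2}$ on a finite set, and $\rho\in[0,1]$ is their maximal correlation. We use Witsenhausen's theorem [19]: the maximal correlation of a product of independent pairs is the largest maximal correlation of a factor.

An $(n,N)$ code has deterministic encoders mapping $S_j^n$ to $X_j^N$. Fix a bandwidth ratio $\kappa>0$.

* The sources are *transmissible* if for every $\epsilon>0$ some code with $N\le(\kappa+\epsilon)n$ lets each receiver recover its source with error probability at most $\epsilon$.
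* A pair $D_1,D_2\ge0$ is *achievable* if for every $\epsilon>0$ some code with $N\le(\kappa+\epsilon)n$ has $H(S_j^n|Y_j^N)\le n(D_j+\epsilon)$ for both $j$.

By the Slepian–Wolf theorem and Fano's inequality, $D_j$ is the rate of a private noiseless link that would complete the lossless reconstruction at receiver $j$. We assume that both direct links have positive capacity. A link of vanishing rate can then be provided by time division. Hence the sources are transmissible if and only if $(0,0)$ is achievable.

**Channels.** Following [7], [10], an IC is *injective* if
$$Y_j=f_j(X_j,T_{\bar j}),$$
where $T_i$ is the output of a memoryless channel driven by $X_i$ and each $f_j(x,\cdot)$ is one-to-one. Let $V_i$ be a second output of the channel $X_i\to T_i$, generated with independent noise. Two cases are central.

* *Linear:* $Y_j=\mathbf G_{j1}X_1+\mathbf G_{j2}X_2$, with arbitrary matrices over a finite field. Here $V_i=T_i=\mathbf G_{\bar i i}X_i$.
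* *Gaussian:* $Y_j=\mathbf G_{j1}X_1+\mathbf G_{j2}X_2+Z_j\in\mathbb R^{\nu_j}$, with $Z_j$ standard normal and codeword energies at most $NP_j$. Here $T_i=\mathbf G_{\bar i i}X_i+Z_{\bar i}$.

For a given input law, put
$$g_j(A)=I(X_1X_2;Y_j|V_A),\qquad \delta_j=I(X_{\bar j};T_{\bar j}|V_{\bar j}).$$
For independent inputs, injectivity gives $I(X_{\bar j};Y_j|X_jV_{\bar j}V_A)=\delta_j$. The chain rule then gives
$$I(X_jV_{\bar j};Y_j|V_A)=g_j(A)-\delta_j.\tag{1}$$

**Test pmfs.** Let $\mathcal P$ be the compact set of pmfs
$$p_Q\,\mathbb W_{S_1S_2}\,p_{U_1|S_1Q}\,p_{U_2|S_2Q},\qquad |\mathcal Q|\le5,\quad|\mathcal U_j|\le|\mathcal S_j|+2.\tag{2}$$
For such a pmf define
$$\alpha_j(A)=H(S_j|U_AQ)+\mathbf 1\{\bar j\notin A\}\,I(U_{\bar j};S_{\bar j}|S_jQ).\tag{3}$$

## III. Quantization and superposition over linear channels

We begin with an example of what a complete answer has to capture.

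**Example 1.** Let $m\ge6$. The source $S_1$ is blank with probability $1-1/m$ and is otherwise a uniform string of $m^2$ bits. With probability $1-\xi$ we have $S_2=S_1$, and otherwise $S_2$ is an independent copy. Choose $\xi>0$ so small that $H(S_1|S_2)\le1$. The inputs $X_1,X_2$ have $1$ and $m+1$ bits, and $Y_1=(X_1,X_2)$, $Y_2=X_2$.

These sources are transmissible at $\kappa=1$: encoder 2 compresses $S_2$ and encoder 1 sends a hash of $S_1$. They have no GKW part, so the LC conditions require (see [1, proof of Lemma 1])
$$H(S_1)+H(S_2)\le I(S_1X_1;Y_1|QW_1W_2)+I(W_1S_2X_2;Y_2|Q).$$
Here $(Q,W_1,W_2)$ is independent of the sources, and $X_j$ is generated from $(S_j,W_j,Q)$. The first term on the right is at most $1+h_b(1/m)+(m+1)/m<4$, and the second is at most $m+1$. The left side is at least $2m$. Thus the LC conditions can miss by arbitrarily many bits, even on a linear IC.

In the example, receiver 1 uses the *content* of the interference as side information. The auxiliaries in (2) describe that content in general. For a linear IC let
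$$r_j(A)=\log\big|\{\mathbf G_{j1}x_1+\mathbf G_{j2}x_2:\ \mathbf G_{\bar i i}x_i=0\text{ for all }i\in A\}\big|.$$

**Theorem 1.** *A source pair is transmissible over a linear IC at ratio $\kappa$ if and only if some pmf in $\mathcal P$ satisfies, for $j=1,2$,*
$$\begin{aligned}
H(S_j)+I(U_{\bar j};S_{\bar j}|S_jQ)&\le\kappa\, r_j(\emptyset),\\
H(S_j|U_jQ)+I(U_{\bar j};S_{\bar j}|S_jQ)&\le\kappa\, r_j(\{j\}),\\
H(S_j|U_{\bar j}Q)&\le\kappa\, r_j(\{\bar j\}),\\
H(S_j|U_1U_2Q)&\le\kappa\, r_j(\{1,2\}).
\end{aligned}$$
*More generally, $(D_1,D_2)$ is achievable if and only if some pmf in $\mathcal P$ satisfies $\alpha_j(A)\le D_j+\kappa r_j(A)$ for all $j$ and $A$.*

*Remark 1.* In the shift model of [8], with $n_{ji}$ levels from transmitter $i$ to receiver $j$, the four values of $r_1$ are, in order,
$$\max(n_{11},n_{12}),\quad\max(n_{11}-n_{21},n_{12}),\quad n_{11},\quad(n_{11}-n_{21})^+.$$

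*Remark 2.* Several classical problems are special cases.

* Independent sources give the capacity region of the linear IC.
* The channel $Y_1=Y_2=(X_1,X_2)$ gives the Slepian–Wolf problem and, for positive $D_j$, the problem of [12].
* The channel $Y_1=(X_1,X_2')$, $Y_2=X_2''$, with $X_2''$ long, gives the helper problem of Wyner and Ahlswede–Körner. Genuine quantizers are therefore needed.

*Remark 3.* Neither the GKW part nor a near common part appears in the theorem. Fixed block-length coordination, which helps on the channel of [1], cannot improve on these conditions for any linear IC.

The three lemmas below will also be used for noisy channels.

### A. Single-letterizing two quantizers at once

**Lemma 1.** *Let $V_1-S_1^n-S_2^n-V_2$ be a Markov chain, with $V_1,V_2$ finite or Euclidean valued. There is a pmf in $\mathcal P$ such that, for all $j$ and $A$,*
$$n\,\alpha_j(A)\le H(S_j^n|V_A)+\mathbf 1\{\bar j\notin A\}\,I(V_{\bar j};S_{\bar j}^n|S_j^n).\tag{4}$$

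*Proof.* Let $\tau$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Put
$$Q=(\tau,S_{1,<\tau},S_{2,>\tau}),\qquad S_j=S_{j,\tau},\qquad U_j=V_j.$$
Then $Q$ is independent of $(S_1,S_2)$.

Given $(Q,S_1,S_2)$, the unrevealed source symbols are $S_{1,>\tau}$ and $S_{2,<\tau}$. They belong to disjoint sets of times, so they are conditionally independent, and their conditional laws depend only on $Q$. The variable $V_1$ is generated from $(S_{1,<\tau},S_1,S_{1,>\tau})$. Independently, $V_2$ is generated from $(S_{2,<\tau},S_2,S_{2,>\tau})$. The joint law therefore factors as in (2).

Expand $S_1^n$ forwards and $S_2^n$ backwards. Dropping conditioning gives
$$\begin{aligned}
nH(S_1|U_AQ)&\le\sum_tH(S_{1,t}|V_A,S_{1,<t})=H(S_1^n|V_A),\\
nH(S_2|U_AQ)&\le\sum_tH(S_{2,t}|V_A,S_{2,>t})=H(S_2^n|V_A).
\end{aligned}$$
Adding conditioning gives
$$\begin{aligned}
nH(S_1|U_1S_2Q)&\ge\sum_tH(S_{1,t}|V_1,S_{1,<t},S_2^n)=H(S_1^n|V_1S_2^n),\\
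nH(S_2|U_2S_1Q)&\ge\sum_tH(S_{2,t}|V_2,S_{2,>t},S_1^n)=H(S_2^n|V_2S_1^n).
\end{aligned}$$
Since $nH(S_j|S_{\bar j}Q)=H(S_j^n|S_{\bar j}^n)$, the last two lines say that
$$nI(U_j;S_j|S_{\bar j}Q)\le I(V_j;S_j^n|S_{\bar j}^n).$$
This proves (4), apart from the alphabet sizes.

The LMC $U_1-S_1-S_2-U_2$, which holds given $Q$, implies
$$\begin{aligned}
I(U_j;S_j|S_{\bar j}Q)&=I(U_j;S_j|Q)-I(U_j;S_{\bar j}|Q),\\
I(U_1U_2;S_j|Q)&=I(U_1;S_j|Q)+I(U_2;S_j|Q)-I(U_1;U_2|Q).
\end{aligned}$$
So all the $\alpha_j(A)$ are determined by five numbers: the four entropies $H(S_i|U_jQ)$, and $H(S_1|U_1U_2Q)$.

For each $q$, keep the kernel of $U_2$ fixed and apply the support lemma [14, App. C] to the posteriors $p(s_1|u_1,q)$. With $|\mathcal S_1|+2$ values of $U_1$ we preserve the pmf of $S_1$ and the three numbers involving $U_1$. Do the same for $U_2$. A last application leaves five values of $Q$. ∎

### B. The converse

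**Lemma 2.** *For every $(n,N)$ code on an injective IC there is a pmf in $\mathcal P$ such that, for all $j$ and $A$,*
$$n\,\alpha_j(A)\le H(S_j^n|Y_j^N)+I(S_1^nS_2^n;Y_j^N|V_A^N).\tag{5}$$

*Proof.* Apply Lemma 1 to the sequences $V_1^N,V_2^N$. Take $j=1$, the other case being symmetric. First,
$$H(S_1^n|V_A^N)\le H(S_1^n|Y_1^N)+I(S_1^n;Y_1^N|V_A^N).$$
Second,
$$\mathbf 1\{2\notin A\}\,I(V_2^N;S_2^n|S_1^n)\le I(S_2^n;Y_1^N|S_1^nV_A^N).$$
This is trivial if $2\in A$. If $2\notin A$, then given $S_1^n$ the sequence $V_A^N$ is independent of $(S_2^n,Y_1^N)$ and can be dropped. Also $S_1^n$ fixes $X_1^N$, so $Y_1^N$ and $T_2^N$ determine each other. Finally, $T_2^N$ and $V_2^N$ have the same joint law with the sources. The two sides are then equal.

Add the two inequalities and use (4). ∎

### C. The coding technique

**Lemma 3.** *Consider a finite or Gaussian injective IC and an independent pair of inputs. In the Gaussian case let the inputs be centered Gaussian with $\mathbb E\|X_j\|^2<P_j$. If some pmf in $\mathcal P$ satisfies*
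$$\alpha_j(A)\le D_j+\kappa\big(g_j(A)-\delta_j\big)\quad\text{for all }j,A,$$
*then $(D_1,D_2)$ is achievable.*

*Proof.* Fix $\epsilon>0$ and write $c_j(A)=g_j(A)-\delta_j$.

*Quantization.* We use the following consequence of the covering and Markov lemmas, from the proof of the Berger–Tung bound [14, Sec. 12.1]. For large $l$ there are a sequence $q^l$ and maps $M_j=\varphi_j(S_j^l)\in\mathcal U_j^l$ with two properties:

* $M_j$ takes at most $2^{l(I(U_j;S_j|Q)+\epsilon)}$ values.
* $(q^l,S_1^l,S_2^l,M_1,M_2)$ is jointly typical, to any prescribed accuracy, with probability tending to one.

Write $B_j=S_j^l$. Counting typical sequences gives $H(B_j|M_A)\le l(H(S_j|U_AQ)+\epsilon)$. Consequently
$$H(M_{\bar j}|B_j)=H(M_{\bar j})-lH(S_j)+H(B_j|M_{\bar j})\le l\big(I(U_{\bar j};S_{\bar j}|S_jQ)+2\epsilon\big).$$
Together these give
$$H(B_jM_{\bar j}|M_A)\le l(\alpha_j(A)+3\epsilon).\tag{6}$$

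*Codebooks.* Take $m$ such blocks and $N=\lceil\kappa lm\rceil$ channel uses. Bold letters denote sequences of $m$ blocks.

For every $\mathbf m_j$ draw an independent word $V_j^N(\mathbf m_j)$ from $\prod p_{V_j}$. For every $\mathbf b_j$ draw $X_j^N(\mathbf b_j)$ independently from $\prod p_{X_j|V_j}$, given $V_j^N(\varphi_j(\mathbf b_j))$. Encoder $j$ sends $X_j^N(\mathbf B_j)$. For the analysis, also give receiver $j$ an independent uniform hash of $\mathbf B_j$ with $\lceil lm(D_j+4\epsilon)\rceil$ bits.

*Decoding.* Fix a small $\eta>0$. Receiver 1 examines all pairs $(\mathbf b_1,\mathbf m_2)$, with $\mathbf m_1=\varphi_1(\mathbf b_1)$. It keeps a pair if the hash is correct and, for every $A$,
$$P(\mathbf b_1,\mathbf m_2|\mathbf m_A)\ge2^{-m(H(B_1M_2|M_A)+\eta)},\tag{7}$$
$$\prod_{t=1}^N\frac{p(y_{1,t}|x_{1,t},v_{2,t})}{p(y_{1,t}|v_{A,t})}\ge2^{N(c_1(A)-\eta)}.\tag{8}$$
The codewords in (8) are those of the pair examined. Decoding succeeds if the true pair is kept and no pair with a different $\mathbf b_1$ is kept.

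*Error analysis.* Given the sources, and averaging over codebooks, the transmitted words and the outputs are IID under the chosen input law. By (1) and the law of large numbers, the true pair is kept with probability tending to one.

Classify a competitor with $\mathbf b_1\ne\mathbf B_1$ by the set $A=\{i:\mathbf m_i=\mathbf M_i\}$. At most $2^{m(H(B_1M_2|M_A)+\eta)}$ competitors in this class satisfy (7).

Given $V_A^N$, the codewords of such a competitor are independent of $Y_1^N$ and have law $\prod p(x_1,v_2|v_A)$. The left side of (8) therefore has mean one. By Markov's inequality, (8) holds with probability at most $2^{-N(c_1(A)-\eta)}$.

Using (6) and the hash, the class contributes at most
$$2^{\,lm(\alpha_1(A)+3\epsilon)+m\eta-N(c_1(A)-\eta)-lm(D_1+4\epsilon)}.$$
This tends to zero for small $\eta$. Receiver 2 is treated in the same way.

In the Gaussian case, replace codewords of excessive energy by zero. The transmitted words are affected with vanishing probability.

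Some fixed choice of codebooks and hashes thus has vanishing error. Fano's inequality gives $H(S_j^{lm}|Y_j^N)\le lm(D_j+5\epsilon)$ for large $m$. ∎

*Proof of Theorem 1.* On a linear IC, $V_i=T_i$ and $\delta_j=0$. Given $T_A$, the output $Y_j$ lies in a coset of size $2^{r_j(A)}$. So the last term of (5) is at most $Nr_j(A)$, however the inputs are correlated. Necessity follows by letting $\epsilon\to0$ and using the compactness of $\mathcal P$.

Independent uniform inputs make $Y_j$ uniform on that coset, so $g_j(A)=r_j(A)$. Sufficiency follows from Lemma 3. ∎

## IV. From linear channels to an arbitrary IC

Linearity entered only in the last step, where independent inputs maximized all eight channel quantities. We now relax it in three stages.

### A. Gaussian channels

For covariance matrices $\mathbf K_1,\mathbf K_2$, evaluate $g_j(A)$ and $\delta_j$ at independent inputs $X_j\sim\mathcal N(0,\mathbf K_j)$.

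**Theorem 2.** *Consider any finite source pair and any Gaussian IC. In each part, the inequalities are to hold for all $j$ and $A$, for some pmf in $\mathcal P$ and some $\mathbf K_1,\mathbf K_2$ with $\operatorname{tr}\mathbf K_j\le P_j$.*

*(a) $(D_1,D_2)$ is achievable if*
$$\alpha_j(A)\le D_j+\kappa\big(g_j(A)-\delta_j\big).$$

*(b) $(D_1,D_2)$ is achievable only if*
$$\alpha_j(A)\le D_j+\kappa\Big(g_j(A)+\frac{\nu_j}{2}\log(1+\rho)\Big).$$

*Moreover $\delta_j\le\nu_j/2$. The two conditions therefore differ by at most $\frac{\nu_j}{2}\log(2+2\rho)\le\nu_j$ bits per channel use.*

*Remark 4.* Suppose any scheme, of any block-length, communicates the sources over a real scalar Gaussian IC. Then the code of Lemma 3 also does so, once each user is given a private link of one bit per channel use. The constant does not depend on the source alphabets or on the gains. For independent sources $\rho=0$, and the gap is the half bit per real dimension of [9], [10].

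*Remark 5.* In the scalar case one may take $\mathbf K_j=P_j$. With $\mathsf s_j=G_{jj}^2P_j$ and $\mathsf i_j=G_{\bar j j}^2P_j$,
$$g_1(A)=\frac12\log\Big(1+\frac{\mathsf s_1}{(1+\mathsf i_1)^{\mathbf 1\{1\in A\}}}+\frac{\mathsf i_2}{(1+\mathsf i_2)^{\mathbf 1\{2\in A\}}}\Big),\qquad
\delta_1=\frac12\log\Big(1+\frac{\mathsf i_2}{1+\mathsf i_2}\Big).$$

*Proof.* For (a), apply Lemma 3 with covariances $(1-\eta)\mathbf K_j$ and let $\eta\to0$. The channel quantities are continuous and the achievable set is closed.

The difference $T_{\bar j}-V_{\bar j}$ is $\mathcal N(0,2\mathbf I)$. Hence
$$\delta_j=h(T_{\bar j}|V_{\bar j})-h(Z_j)\le h(T_{\bar j}-V_{\bar j})-h(Z_j)=\nu_j/2.$$

For (b), fix a code and let $\mathbf K$ be the time average of the covariance matrices of $(X_{1,t},X_{2,t})$. Its diagonal blocks $\mathbf K_1,\mathbf K_2$ satisfy the trace constraints.

Linear functionals of $X_{1,t}$ and $X_{2,t}$ are functions of $S_1^n$ and $S_2^n$, respectively. By Witsenhausen's theorem their correlation is at most $\rho$ in absolute value (compare [25]). Therefore
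$$\mathbf K\preceq(1+\rho)\operatorname{diag}(\mathbf K_1,\mathbf K_2).\tag{9}$$
In the scalar case, (9) remains true with $P_j$ in place of $\mathbf K_j$.

Let $\mathbf LV_A$ be the conditional mean of $Y_j$ given $V_A$ under the independent Gaussian inputs. Let $\mathbf C$ be its error covariance, so that $g_j(A)=\frac12\log\det\mathbf C$.

Apply the same estimator to the code. The error $Y_{j,t}-\mathbf LV_{A,t}$ is a fixed linear function of the inputs plus independent noise. By (9), its time-averaged covariance is at most $(1+\rho)\mathbf C$. The Gaussian entropy bound and the concavity of $\log\det$ give
$$\begin{aligned}
I(S_1^nS_2^n;Y_j^N|V_A^N)&\le\sum_t h(Y_{j,t}-\mathbf LV_{A,t})-h(Z_j^N)\\
&\le N\Big(g_j(A)+\frac{\nu_j}2\log(1+\rho)\Big).
\end{aligned}$$
Insert this in (5), let $\epsilon\to0$, and pass to a convergent subsequence of test pmfs and covariances. ∎

### B. Finite injective channels

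**Theorem 3.** *On a finite injective IC, $(D_1,D_2)$ is achievable if some pmf in $\mathcal P$ and some product input pmf satisfy $\alpha_j(A)\le D_j+\kappa(g_j(A)-\delta_j)$ for all $j,A$. It is achievable only if some pmf in $\mathcal P$ and some joint input pmf satisfy $\alpha_j(A)\le D_j+\kappa g_j(A)$ for all $j,A$.*

*Proof.* The first part is Lemma 3. For the second, the last term of (5) equals
$$H(Y_j^N|V_A^N)-\sum_tH(Y_{j,t}|X_{1,t}X_{2,t}).$$
This is at most $Ng_j(A)$, evaluated at the time-averaged joint input pmf. Conclude by compactness. ∎

The bounds coincide whenever the IC is deterministic and one product pmf maximizes all eight $g_j(A)$. In particular, Theorem 1 also holds for homomorphisms of finite abelian groups.

### C. Arbitrary channels

The channel of [1] destroys information when the inputs disagree, and it is not injective. On channels of this kind no S-L test of the customary form is even approximately correct.

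A *test with $k$ auxiliaries* is specified by a set $\mathcal T$. It accepts a source-channel pair if some pmf $p$ of $(S_1,S_2,X_1,X_2,U_1,\dots,U_k)$, with the correct source marginal, has $(p,\mathbf h)\in\mathcal T$. Here $\mathbf h$ lists the joint entropies of all subsets of these variables and $Y_1,Y_2$, under $p\,\mathbb W_{Y_1Y_2|X_1X_2}$.

The auxiliary alphabets are finite but of unrestricted size. The set $\mathcal T$ is arbitrary. It may depend on the channel alphabets, but not on the transition probabilities. The conditions of [3] and [4] have this form.

**Theorem 4.** *Fix any such test and any integer $c\ge1$. Either the test rejects a pair that is transmissible at ratio $1/c$, or it accepts a pair that is not transmissible at ratio $c$.*

The proof replaces Dueck's single agreement constraint by many incompatible ones. We use two published facts.

* For powers of two $d\le 2^m$ with $d\ge8$, there is a $d$-regular bipartite graph with $2^m$ vertices on each side whose uniform edge has maximal correlation at most $2/\sqrt d$. These are the Ramanujan 2-lifts of $K_{d,d}$ [21].
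* Given finitely many finite pairs of maximal correlation below one, there is $\theta>0$ with the following property. For any product $(\mathbf a,\mathbf b)$ of independent copies of these pairs and any $[0,1]$-valued $f,g$,
$$\mathbb E f(\mathbf a)g(\mathbf b)\le(\mathbb Ef)^{1/2+\theta}(\mathbb Eg)^{1/2}.\tag{10}$$
This is hypercontractivity together with its tensorization [20].

**Example 2.** Fix an integer $L$, and put $t=4cL$ and $\epsilon=1/(tL)$. Choose powers of two $8=d_1<\dots<d_{L+1}$ with $2d_s/\sqrt{d_{s+1}}\le\epsilon/8$.

Choose graphs $\Gamma_1,\dots,\Gamma_L$ as above, in order, with parameters $(d_s,m_s)$. Let $\theta_s$ be the constant in (10) for $\Gamma_1,\dots,\Gamma_{s-1}$, with $\theta_1=1/2$. Take $m_s$ so large that
$$m_s\ge\frac4\epsilon,\qquad d_s2^{-\theta_s\epsilon m_s/4}\le\frac\epsilon8,\qquad h_b\Big(\frac1{m_s}\Big)+\frac{\log d_s}{m_s}\le\frac1L.\tag{11}$$

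*Sources.* There are $L$ independent components. Component $s$ is active with probability $1/m_s$. If it is active, the two encoders see the two ends of a uniform edge of $\Gamma_s$. Otherwise both see a blank. Thus $H(S_1)\ge L$.

*Channel.* Input $j$ consists of a vertex $X_j^{(s)}$ on side $j$ of each $\Gamma_s$, and $3c$ private bits. An IID state $\Sigma\in\{0,\dots,L\}$ has pmf $\lambda$. Put $E=X_1^{(\Sigma)}$ if $\Sigma\ne0$ and $(X_1^{(\Sigma)},X_2^{(\Sigma)})$ is an edge. Otherwise $E$ is an erasure.

Receiver $j$ sees $(\Sigma,E,\Theta)$ and the private bits of input $j$. Here $\Theta$ is independent noise on $L+1$ letters with entropy $\log(L+1)-H(\lambda)$.

We consider only pmfs with $\sum_{s\ge1}\lambda_sm_s=tL$. One of them is $\lambda^*$, given by $\lambda_s^*=t/m_s$ for $s\ge1$.

**Lemma 4.** *In Example 2:*

*(a) For $\lambda=\lambda^*$ the sources are transmissible at ratio $1/c$.*

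*(b) If they are transmissible at ratio $c$, then $J=\{s\ge1:\lambda_s>0\}$ satisfies $L\le|J|+1+c(3c+1)$.*

*Proof.* (a) With high probability, component $s$ is active at most $2n/m_s$ times. Both encoders know these times. They feed each active edge into coordinate $s$ for $\lfloor m_s/(2c)\rfloor\ge m_s/(4c)$ consecutive uses. This fits within $n/c$ uses.

An edge is missed with probability at most $(1-t/m_s)^{m_s/(4c)}\le e^{-L}\le1/L$. Describing the missed left ends costs at most $n$ bits on average. By (11), the activity pattern and the right ends cost at most $n$ more. The source entropy given the states and the outputs $E$ is thus at most $2n+o(n)$. The private bits carry $3n$, so Slepian–Wolf coding over many blocks completes the transmission.

(b) Let $\Xi$ consist of the activity pattern and all edges drawn for components in $J$. By (11), $H(\Xi)\le n(|J|+1)$. We claim that at every time $i$,
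$$H(E_i|\Xi,\Sigma_i=s)\le\epsilon m_s\qquad(s\in J).\tag{12}$$

It suffices to condition only on the activity pattern and the edges of component $s$. The inputs $X_1^{(s)},X_2^{(s)}$ at time $i$ are then functions of the left and right ends, respectively, of the remaining independent edges. Let $f_x,g_y$ be the indicators that these inputs equal $x$ and $y$, with means $p_x,q_y$.

Let $\bar f_x,\bar g_y$ be their averages over the edges of components above $s$. Then
$$\begin{aligned}
\mathbb Ef_xg_y&=\mathbb E\bar f_x\bar g_y+\mathbb E(f_x-\bar f_x)(g_y-\bar g_y)\\
&\le\sqrt{p_xq_y}\,\Big(p_x^{\theta_s}+\frac2{\sqrt{d_{s+1}}}\Big).
\end{aligned}$$
The first term is bounded by (10). The second is bounded by Witsenhausen's theorem, applied given the lower components, followed by Cauchy–Schwarz.

Call $x$ *light* if $p_x\le2^{-\epsilon m_s/4}$. The sum of $\sqrt{p_xq_y}$ over the edges of $\Gamma_s$ is at most $d_s$. So $E_i$ is a light vertex with probability at most $\epsilon/4$. At most $2^{\epsilon m_s/4}$ vertices are not light. Hence the entropy of $E_i$ is at most
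$$\log3+\epsilon m_s/4+\epsilon m_s/4\le\epsilon m_s,$$
which proves (12).

Since $\epsilon\sum_s\lambda_sm_s=1$,
$$I(S_1^n;Y_1^N)\le H(\Xi)+3cN+\sum_iH(E_i|\Xi,\Sigma_i)\le n(|J|+1)+N(3c+1).$$
Fano's inequality and $H(S_1)\ge L$ give (b). ∎

*Proof of Theorem 4.* Take $L>2^{k+6}+3+c(3c+1)$. If the test rejects Example 2 at $\lambda^*$, we are done by Lemma 4(a). Otherwise fix an accepting pmf $p$ and vary $\lambda$.

An entropy involving neither output does not depend on $\lambda$. An entropy involving an output equals $H(\Sigma)+H(\Theta)=\log(L+1)$ plus a linear function of $\lambda$. Thus $\mathbf h$ is affine in $\lambda$, and it has at most $2^{k+6}$ coordinates.

By Carathéodory's theorem, some $\lambda$ supported on at most $2^{k+6}+2$ states has the same $\mathbf h$ and the same value of $\sum_s\lambda_sm_s$ as $\lambda^*$. The test accepts this channel, with the same $p$. By Lemma 4(b), the sources are not transmissible over it at ratio $c$. ∎
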